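\documentclass[12pt]{amsart}

\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathbb{C}\mathrm{H}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[Homogeneous Lagrangian submanifolds]{Homogeneous Lagrangian submanifolds of Hermitian symmetric spaces of non-compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

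\subjclass[2020]{Primary 53D12; Secondary 53C35, 53C42, 32M15, 57S20}
\keywords{Homogeneous Lagrangian submanifold, Hermitian symmetric space, minimal submanifold, homogeneous convex cone, moment map}

\begin{abstract}
We determine the homogeneous Lagrangian submanifolds of all Hermitian symmetric spaces of non-compact type in terms of linear data. The two main ingredients are a homogeneous linear section of a symmetric cone and a Lagrangian orbit of a unitary representation of a compact group. The second one is absent for minimal submanifolds and for orbits of subgroups of the solvable Iwasawa group.
\end{abstract}

\maketitle

\section{Introduction}

An $n$-dimensional submanifold of a K\"ahler manifold of complex dimension $n$ is \emph{Lagrangian} when the K\"ahler form restricts to zero on it. It is \emph{homogeneous} when it is an orbit of a connected Lie group of holomorphic isometries. The purpose of this article is to describe all homogeneous Lagrangian submanifolds of a Hermitian symmetric space $M$ of non-compact type. The rank $r$ of $M$ is arbitrary, $M$ may be reducible, and nothing is assumed about the acting group.

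We write $M=G/K$, where $G$ is the identity component of the isometry group and $K$ is the isotropy group of a point $o$. Let $\g{g}=\g{k}\oplus\g{p}$ be the Cartan decomposition, $\theta$ its involution, and $J$ the complex structure. The moment map identifies $M$ with a coadjoint orbit, so we regard the points of $M$ as linear forms on $\g{g}$. If $\lambda$ is the form corresponding to $o$, the K\"ahler form at $o$ is induced by $\omega(X,Y)=\lambda([X,Y])$.

A maximal polydisc of $M$ gives $r$ commuting copies of $\g{sl}(2,\R)$ in $\g{g}$, with bases $A_i$, $E_i$, $\theta E_i$, where $A_i\in\g{p}$ and $[A_i,E_i]=2E_i$. For $I\subset\{1,\dots,r\}$ put $A_I=\sum_{i\in I}A_i$ and $E_I=\sum_{i\in I}E_i$. Take disjoint, possibly empty, subsets $I_1$ and $I_2$, and let $\g{g}_{j,k}$ be the subspace on which $\ad(A_{I_1})=j$ and $\ad(A_{I_2})=k$. Then $\g{g}_{2,0}$ and $\g{g}_{0,2}$ are Euclidean Jordan algebras with units $a=E_{I_1}$ and $b=E_{I_2}$. The connected subgroup with Lie algebra $\g{g}_{0,0}$ acts on them by $g\cdot x=\Ad(\theta g)x$, preserving the symmetric cone $\Omega_1$ of $\g{g}_{2,0}$.

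We call a closed connected subgroup $H$ of $G$ \emph{standard} if its Lie algebra has the form
\[
\g{h}=\g{h}_0\oplus\g{n},\qquad
\g{n}=\g{u}\oplus\g{w}\oplus\g{v}_{-1}\oplus\g{v}_0\oplus\g{v}_1\oplus\g{g}_{0,2},
\]
with $A_{I_1}\in\g{h}_0\subset\g{g}_{0,0}$, $\g{u}\subset\g{g}_{1,0}$, $\g{w}\subset\g{g}_{2,0}$ and $\g{v}_j\subset\g{g}_{j,1}$, and the following conditions hold.
\begin{enumerate}[\rm (i)]
\item The connected subgroup $H_0$ with Lie algebra $\g{h}_0$ fixes $b$, and $H_0\cdot a=\Omega_1\cap\g{w}^\perp$.
\item With respect to $\omega$, the subspace $\g{v}_0$ is isotropic, and $\g{v}_{-1}\oplus\g{v}_1$ is Lagrangian in $\g{g}_{-1,1}\oplus\g{g}_{1,1}$.
\item The stabilizer $R$ of $a$ in $H_0$ is $\theta$-invariant and has compact center.
\end{enumerate}
In this case we write $\g{r}=\g{c}\oplus\g{r}_{\g{p}}$, where $\g{c}$ is the Lie algebra of $C=R\cap K$ and $\g{r}_{\g{p}}\subset\g{p}$. The subspace $\g{r}_{\g{p}}$ lies in the tangent space $\g{p}_F$ of the boundary component $F$ associated with $I_1\cup I_2$. The spaces $\g{p}_F$, $\g{g}_{1,0}$ and $\g{g}_{0,1}$ are naturally Hermitian (see~\S\ref{subsec:boundary}). Denoting orthogonal complements by $\ominus$ and complex spans by $\C(\cdot)$, we obtain a unitary representation of the compact group $C$ on
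\[
\N=(\g{p}_F\ominus\C\g{r}_{\g{p}})\oplus(\g{g}_{1,0}\ominus\C\g{u})\oplus(\g{g}_{0,1}\ominus\C\g{v}_0).
\]
Its moment map is $\mu_0(v)(T)=\frac12\omega(Tv,v)$, for $v\in\N$ and $T\in\g{c}$. A \emph{character} of a Lie algebra is a real linear form that vanishes on brackets.

\begin{maintheorem}
Let $M$ be a Hermitian symmetric space of non-compact type, $H$ a standard subgroup, and $\chi$ a character of $\g{h}_0$. Assume that $C$ has a Lagrangian orbit $L_0\subset\N$ on which $\mu_0=(\chi-\lambda)\vert_{\g{c}}$. Then
\[
L(H,\chi)=\{p\in M: p\vert_{\g{h}_0}=\chi,\ p\vert_{\g{n}}=\lambda\vert_{\g{n}}\}
\]
is a Lagrangian orbit of $H$, diffeomorphic to the product of $L_0$ and a Euclidean space. Conversely, every homogeneous Lagrangian submanifold of $M$ is holomorphically congruent to one obtained in this way.
\end{maintheorem}

Three constructions are combined here. The subset $I_1$ contributes the conormal bundle of the convex cone $\Omega_1\cap\g{w}^\perp$, shifted by a closed $1$-form that depends on $\chi$. The subset $I_2$ contributes a horocyclic factor; for $M=\CH^n$, $I_2=\{1\}$ and $\g{h}_0=0$, one recovers the Lagrangian horocycles of~\cite{DDH}. The group $R$ contributes a bundle with compact fiber $L_0$ over the totally geodesic submanifold $R\cdot o$. If this submanifold is isotropic, it is a real form of a complex totally geodesic submanifold (Proposition~\ref{prop:realform}). In the next two results the third construction is not needed.

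\begin{corollary}\label{cor:solvable}
For a homogeneous Lagrangian submanifold $L$ of $M$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $L$ is contractible.
\item $L$ is congruent to an orbit of a subgroup of the solvable Iwasawa group.
\item $L$ is congruent to some $L(H,\chi)$, where $I_1\cup I_2=\{1,\dots,r\}$, the group $H_0$ is split solvable, and $\g{u}\subset\g{g}_{1,0}$ and $\g{v}_0\subset\g{g}_{0,1}$ are Lagrangian subspaces.
\end{enumerate}
For a standard subgroup as in {\rm (c)}, every character $\chi$ gives a Lagrangian orbit.
\end{corollary}

\begin{corollary}\label{cor:minimal}
Assume that the metric of $M$ is Einstein. Up to congruence, the minimal homogeneous Lagrangian submanifolds of $M$ are exactly the orbits $H\cdot o$, where $H$ is as in Corollary~{\rm\ref{cor:solvable}(c)} and $I_2=\emptyset$. If $M$ is irreducible, all of them are totally geodesic if and only if $M$ is $\CH^n$ or the non-compact quadric $\s{SO}^0(2,n)/\s{SO}(2)\s{SO}(n)$. Some Siegel upper half-space contains uncountably many non-congruent ones.
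\end{corollary}

Most earlier work on homogeneous Lagrangian submanifolds concerns compact ambient spaces. Bedulli and Gori~\cite{BG} related them to open Stein orbits and listed those of $\CP^n$ with a simple transitive group, and Ma and Ohnita~\cite{MO} settled the case of complex quadrics. On the non-compact side, Hashinaga and Kajigaya~\cite{HK} found the Lagrangian orbits of subgroups of the solvable Iwasawa group of $\CH^n$, which is the rank one case of Corollary~\ref{cor:solvable}. They also showed that compact Lagrangian orbits in $\CH^n$ come from $\C^n$. D\'iaz-Ramos, Dom\'inguez-V\'azquez and Hashinaga~\cite{DDH} classified homogeneous Lagrangian foliations on complex space forms, and proposed the study of higher rank. The rank one case of Corollary~\ref{cor:minimal} is contained in the recent classification of minimal homogeneous submanifolds of $\CH^n$ by Cidre-D\'iaz and Dom\'inguez-V\'azquez~\cite{CD}, which extends results of Alekseevsky and Di Scala~\cite{ADS}. We know of no previous general description in higher rank.

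The Main Theorem does not enumerate the linear data, and different data may give congruent submanifolds. Neither of its two main ingredients can be avoided. Every homogeneous convex cone occurs as a section $\Omega_1\cap\g{w}^\perp$, and these cones have continuous moduli. Every compact homogeneous Lagrangian submanifold of $\C^k$ occurs as $L_0$, and listing these amounts to the classification problem in $\CP^{k-1}$, which is open for non-simple groups (see~\cite{BG,PP}).

The proof rests on two observations. First, if the group fixes a boundary component, the moment map of the center of the corresponding unipotent radical sends a Lagrangian orbit onto an affine section of a symmetric cone. Such a section determines an idempotent, in the spirit of Vinberg's principal idempotent~\cite{Vinberg}, and this produces the double grading of $\g{h}$. Second, in the global coordinate $p\mapsto p\vert_{\g{p}}$, the moment map equations of a non-compact reductive group reduce to those of its maximal compact subgroup on a complex vector space, for a non-flat K\"ahler potential (see~\eqref{eq:Phi}). An argument of Kempf--Ness type then replaces this potential by the flat one.

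Section~\ref{sec:prelim} gathers the tools that we need. The Main Theorem is proved in Section~\ref{sec:proof}, and its consequences in Section~\ref{sec:consequences}.

\section{Preliminaries}\label{sec:prelim}

We review the structure of $M$ in \S\ref{subsec:hss} and \S\ref{subsec:boundary}, for which we refer to~\cite[Chapter~III]{AMRT} and~\cite{FK}. In \S\ref{subsec:orbits} we prove two lemmas on Lagrangian orbits.

\subsection{Hermitian symmetric spaces as coadjoint orbits}\label{subsec:hss}\hfill

Let $\mathcal{B}$ be the Killing form, rescaled on each simple ideal so that $\langle X,Y\rangle=-\mathcal{B}(\theta X,Y)$ induces the metric on $\g{p}\cong T_oM$. Subscripts $\g{k}$ and $\g{p}$ denote components. There is a central element $\zeta$ of $\g{k}$ with $J=\ad(\zeta)\vert_{\g{p}}$. We have $\lambda=\langle\zeta,\cdot\rangle$ and $\omega(X,Y)=\langle X_{\g{p}},JY_{\g{p}}\rangle$. The vectors $A_i$ form an orthogonal basis of a maximal abelian subspace $\g{a}$ of $\g{p}$. In terms of the dual basis, the restricted roots are among $\pm2\varepsilon_i$, $\pm\varepsilon_i\pm\varepsilon_j$ and $\pm\varepsilon_i$. We normalize the $E_i$ so that
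\[
[\theta E_i,E_i]=A_i,\qquad \zeta=\zeta_0+\sum_{i=1}^r\zeta_i,\qquad \zeta_i=\tfrac12(E_i+\theta E_i),
\]
where $\zeta_0$ commutes with all $E_i$ and $\theta E_i$. Then $JA_i=\theta E_i-E_i$ and $[JA_i,A_j]=4\delta_{ij}\zeta_i$.

By a \emph{potential} on a unitary representation of a compact group we mean a smooth, invariant, strictly plurisubharmonic function $\Phi$ with $\Phi(v)\geq c\lvert v\rvert-c'$ for some $c,c'>0$. Its K\"ahler form has the moment map
\[
\mu_\Phi(v)(T)=-d\Phi_v(JTv).
\]
The potential $\frac14\lvert v\rvert^2$ gives $\mu_0$.

\begin{lemma}\label{lemma:Psi}
For $p\in M$, define $y(p)\in\g{p}$ by $p(X)=\omega(X,y(p))$ for all $X\in\g{p}$. Then $y\colon M\to\g{p}$ is a $K$-equivariant bijection, and there is a potential $\Psi$ on $\g{p}$ such that $p\vert_{\g{k}}=\lambda\vert_{\g{k}}+\mu_\Psi(y(p))$ for all $p\in M$.
\end{lemma}

\begin{proof}
For $p=\Exp(\sum t_iA_i)\cdot o$, a computation in $\g{sl}(2,\R)$ gives
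\begin{equation}\label{eq:polar}
y(p)=\frac12\sum_i\sinh(2t_i)A_i,\qquad
p\vert_{\g{k}}=\lambda\vert_{\g{k}}+\sum_i(\cosh(2t_i)-1)\langle\zeta_i,\cdot\rangle.
\end{equation}
Thus $y$ is the equivariant extension of a bijection of $\g{a}$ commuting with the Weyl group, and so it is bijective. Let $\psi$ be an even function with $\psi'(s)=s/(1+\sqrt{1+4s^2})$, and let $\Psi$ be the smooth $K$-invariant function with $\Psi(\sum y_iA_i)=\sum\lvert A_i\rvert^2\psi(y_i)$. It grows linearly, and its gradient at $y=\sum y_iA_i$ is $\sum\psi'(y_i)A_i$. At a regular point, the eigenvalues of its Hessian are the numbers $\psi''(y_i)$ and the quotients $\alpha(\nabla\Psi)/\alpha(y)$, for $\alpha$ a root. The latter are difference quotients of $\psi'$. Since $\psi''>0$, the Hessian is positive definite everywhere. Finally, for $T\in\g{k}$,
\[
\mu_\Psi(y)(T)=\langle T,[Jy,\nabla\Psi]\rangle=\sum_i4y_i\psi'(y_i)\langle\zeta_i,T\rangle
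=\sum_i\Bigl(\sqrt{1+4y_i^2}-1\Bigr)\langle\zeta_i,T\rangle,
\]
which agrees with~\eqref{eq:polar}.
\end{proof}

\subsection{Boundary components}\label{subsec:boundary}\hfill

Fix $I\subset\{1,\dots,r\}$, and let $\g{l}$, $U$ and $V$ be the eigenspaces of $\ad(A_I)$ with eigenvalues $0$, $1$ and $2$. The connected group $Q_I$ with Lie algebra $\g{q}_I=\g{l}\oplus U\oplus V$ is transitive on $M$. Every proper parabolic subalgebra of $\g{g}$ is conjugate to a subalgebra of some $\g{q}_I$ with $I\neq\emptyset$.

The space $V$ is a Euclidean Jordan algebra with unit $e=E_I$ and Jordan frame $\{E_i\}_{i\in I}$, for which $\langle\cdot,\cdot\rangle$ is associative. We denote by $\Omega$ its symmetric cone, and by $\ell(x)$ the multiplication by $x$. There is a decomposition into $\theta$-invariant ideals
\[
\g{l}=\g{g}_F\oplus\g{g}_\Omega\oplus\g{k}_I.
\]
Here $\g{g}_\Omega=[V,\theta V]$ acts faithfully on $V$ as the Lie algebra of $\Aut(\Omega)$, the other two ideals centralize $V$, and $\g{k}_I\subset\g{k}$. The ideal $\g{g}_F$ is the isometry algebra of a complex totally geodesic submanifold $F$ through $o$, the \emph{boundary component}, whose polydisc corresponds to the indices outside $I$. By~\eqref{eq:polar}, $y(F)=\g{p}_F$. We write $\rho\colon\g{q}_I\to\g{g}_F$ for the projection.

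Define $\pi(p)\in V$ by $p\vert_V=\frac12\langle\pi(p),\cdot\rangle$. Then $\pi(o)=e$, and $\pi\colon M\to\Omega$ is $Q_I$-equivariant if we let $U\oplus V$ act trivially on $\Omega$ and $X\in\g{l}$ act by $\ad(\theta X)$. For this action, $A_i$ acts as $-2\ell(E_i)$ for $i\in I$, the stabilizer of $e$ in $\g{l}$ is $\g{g}_F+(\g{k}\cap\g{l})$, and
\begin{equation}\label{eq:pairing}
\langle X\cdot e,v\rangle=-2\omega(X,v),\qquad X\in\g{q}_I,\ v\in V.
\end{equation}
Taking $I=\{i\}$, and using that $\theta$ is an inner automorphism, we get
\begin{equation}\label{eq:positive}
p(E_i)>0\quad\text{and}\quad p(\theta E_i)>0\qquad\text{for all }p\in M.
\end{equation}

Each point of $\pi^{-1}(e)$ can be written uniquely as $p=\Exp(x+u)\cdot z$, with $x\in V$, $u\in U$ and $z\in F$. As $z\vert_U=0$ and $z\vert_V=\lambda\vert_V$, for $u'\in U$ and $X\in\g{l}$ we have
\begin{equation}\label{eq:moment}
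p(u')=\omega(u',u),\qquad p(X)=z(X)+\omega(X,x)+\tfrac12\omega([X,u],u).
\end{equation}

Put $\zeta'=\zeta-\sum_{i\in I}\zeta_i$. It centralizes $V$ and $\g{k}\cap\g{l}$, and acts as $J$ on $\g{p}_F$. From $[\zeta,u+\theta u]=0$ one gets $Ju_{\g{p}}=2[\zeta',u]_{\g{p}}$ for $u\in U$. Hence $u\mapsto u_{\g{p}}$ identifies $U$ with a complex subspace of $\g{p}$, and $\zeta'$ acts on $U$ as $\frac12J$. Define a quadratic map $q\colon U\to\g{p}_F$ by $\omega(X,q(u))=\frac12\omega([X,u],u)$ for all $X\in\g{p}_F$. Its equivariance under $\Exp(t\zeta')$ reads $q(e^{it/2}u)=e^{it}q(u)$, so $q$ is holomorphic. By~\eqref{eq:moment},
\begin{equation}\label{eq:pF}
p(X)=\omega\bigl(X,\,y(z)+q(u)\bigr),\qquad X\in\g{p}_F.
\end{equation}

\subsection{Lagrangian orbits}\label{subsec:orbits}\hfill

The orbit of a connected subgroup $H\subset G$ through $p$ is isotropic if and only if $p\vert_{\g{h}}$ is a character. In that case all points of the orbit have the same restriction to $\g{h}$.

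We say that a connected group is \emph{algebraic} if it is the identity component of a real algebraic group. We will freely use the real Jordan decomposition, and the following results of Mostow~\cite{Mo55b,Mo56}. An algebraic group is the semi-direct product of a reductive Levi factor and its unipotent radical. Any reductive subgroup can be conjugated into a given Levi factor by an element of the unipotent radical. A reductive algebraic subgroup of $G$ has a $\theta$-invariant conjugate.

\begin{lemma}\label{lemma:algebraic}
Every homogeneous Lagrangian submanifold $L$ of $M$ is an orbit of an algebraic subgroup of $G$.
\end{lemma}

\begin{proof}
Let $L=H\cdot p$, and let $\mathcal{L}$ be the fiber through $p$ of the restriction map $M\to\g{h}^*$. The kernel of the differential of this map at $p$ is the symplectic complement of $T_pL$, that is, $T_pL$ itself. Hence $L$ is open in $\mathcal{L}$. It is also closed: if $h_jp\to p'$, then $h_j^{-1}p'\to p$ within $\mathcal{L}$. So $L$ is a connected component of a semialgebraic set. Its stabilizer in $G$ is then a semialgebraic group, which is open in its Zariski closure.
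\end{proof}

The next lemma is a variant of the Kempf--Ness theorem; compare~\cite{AL} and~\cite[Theorem~1]{BG}.

\begin{lemma}\label{lemma:KN}
Let a compact connected group $C$ act unitarily on $\N\cong\C^k$, and let $\eta$ be a character of $\g{c}$. Assume that $\mu_\Phi^{-1}(\eta)$ contains an orbit $C\cdot v$ of dimension $k$, for some potential $\Phi$. Then, for every potential $\Phi'$, the set $\mu_{\Phi'}^{-1}(\eta)$ is a single orbit, equivariantly diffeomorphic to $C\cdot v$.
\end{lemma}

\begin{proof}
The orbit $C\cdot v$ is Lagrangian for the K\"ahler form of $\Phi$, so $O=C^\C\cdot v$ is open and dense. For $T\in\g{c}$ and $w\in\N$, the function $\Phi(e^{-tJT}w)$ has derivative $\mu_\Phi(e^{-tJT}w)(T)$, and its second derivative is positive unless $Tw=0$. It follows that $\mu_\Phi^{-1}(\eta)\cap O=C\cdot v$, and that the stabilizer of $v$ in $C^\C$ is $(C_v)^\C$. Since $\eta$ vanishes on $\g{c}_v$, the formula $f(e^{-JT}w)=\eta(T)$, with $w\in C\cdot v$, defines a function on $O$.

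By~\cite{Mo55a}, every point of $O$ has the form $e^{-JT}w$ with $w\in C\cdot v$ and $T\perp\g{c}_w$. Compactness and convexity give $\epsilon>0$ such that
\[
\bigl(\mu_\Phi(e^{-JT}w)-\eta\bigr)(T)\geq\epsilon\lvert T\rvert
\]
for all such $w$ and $T$ with $\lvert T\rvert\geq1$. Hence $\mu_\Phi\neq\eta$ on $\partial O$, so that $\mu_\Phi^{-1}(\eta)=C\cdot v$. Moreover, $\Phi-f$ is an exhaustion function of $O$, and so $f\to-\infty$ at $\partial O$.

Dilations commute with $C^\C$, and therefore $f(tw)=f(w)+c\log t$ for some constant $c$. Thus $f(w)\leq c\log\lvert w\rvert+c'$, and $\Phi'-f$ is an exhaustion function of $O$ as well. At a minimum $v'$ we have $\mu_{\Phi'}(v')=\eta$. The orbit $C\cdot v'$ is isotropic for $\Phi'$ and $C^\C\cdot v'$ is open, so $\dim C\cdot v'=k$, and the first part of the proof applies to $v'$. Finally, $C_v$ and $C_{v'}$ are maximal compact subgroups of conjugate subgroups of $C^\C$, and hence they are conjugate in~$C$.
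\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The Main Theorem follows from Lemma~\ref{lemma:algebraic} and Propositions~\ref{prop:orbits} and~\ref{prop:standard} below.

\subsection{The orbits of a standard subgroup}\hfill

\begin{proposition}\label{prop:orbits}
Let $H$ be a standard subgroup, $\chi$ a character of $\g{h}_0$, and $\eta=(\chi-\lambda)\vert_{\g{c}}$. Then $L(H,\chi)$ contains a Lagrangian $H$-orbit if and only if $\mu_0^{-1}(\eta)$ contains a Lagrangian $C$-orbit $L_0$. In this case $L(H,\chi)$ is a single orbit, diffeomorphic to the product of $L_0$ and a Euclidean space.
\end{proposition}

\begin{proof}
The subspace $\g{n}$ is an ideal of $\g{h}$. Since $\g{w}\perp a$, the form $\lambda$ vanishes on all its summands except $\g{g}_{0,2}$. The $\g{g}_{0,2}$-component of $[\g{h},\g{n}]$ is spanned by $[\g{h}_0,\g{g}_{0,2}]$ and the spaces $[\g{v}_{-j},\g{v}_j]$, on which $\lambda$ vanishes by (i), (ii) and~\eqref{eq:pairing}. Thus $\chi$ and $\lambda\vert_{\g{n}}$ define a character of $\g{h}$, and $\mathcal{L}=L(H,\chi)$ is a union of isotropic $H$-orbits.

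\smallskip
\emph{Step 1: from $H$ to $R$.} We use \S\ref{subsec:boundary} with $I=I_1\cup I_2$. Then $\g{h}=\g{h}_{\g{l}}\oplus U_0\oplus W$, where
\[
\g{h}_{\g{l}}=\g{h}_0\oplus\g{v}_{-1}\subset\g{l},\qquad
U_0=\g{u}\oplus\g{v}_0\subset U,\qquad
W=\g{w}\oplus\g{v}_1\oplus\g{g}_{0,2}\subset V.
\]
By (i), (ii) and~\eqref{eq:pairing}, $\omega$ induces a perfect pairing between $\g{h}_{\g{l}}/\g{r}$ and $V/W$. Hence $H$ has an open orbit in the convex set $\Sigma=\Omega\cap(e+W^\perp)$, which contains $\pi(\mathcal{L})$. As $H$ preserves the canonical metric of $\Omega$, it is transitive on $\Sigma$. The stabilizer of $e$ is connected and equals $R\ltimes\Exp(U_0\oplus W)$. In particular, $H/C$ is diffeomorphic to a Euclidean space.

The subspace $U_0$ is isotropic. Its symplectic complement in $U$ is $U_0\oplus U_1$, with $U_1=U\ominus\C U_0$. Both $U_1$ and $W^\perp\subset V$ are $R$-invariant, because $R$ is $\theta$-invariant. Let $p=\Exp(x+u)\cdot z$ be a point of $\pi^{-1}(e)$. By~\eqref{eq:moment}, the equations of $\mathcal{L}$ on $U_0$ say that $u\in U_0\oplus U_1$. When this holds, a unique element of $\Exp(U_0\oplus W)$ moves $p$ to a point with $u\in U_1$ and $x\in W^\perp$. The equations on $\g{r}$ are
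\begin{equation}\label{eq:R}
z(X)+\tfrac12\omega([X,u],u)=\chi(X),\qquad X\in\g{r}.
\end{equation}
Given a solution of~\eqref{eq:R}, the remaining equations on $\g{h}_{\g{l}}$ determine exactly one $x\in W^\perp$, by the perfect pairing. Therefore there is an equivariant bijection $\mathcal{L}\cong H\times_R\mathcal{L}_R$, where $\mathcal{L}_R\subset F\times U_1$ is the set of solutions of~\eqref{eq:R}. We view $\mathcal{L}_R$ as a subset of $\mathcal{L}$.

\smallskip
\emph{Step 2: from $R$ to $C$.} For $p\in M$, consider the function $f_p(gC)=p(\Ad(g)\zeta')$ on the symmetric space $R/C$. Any $X\in\g{r}_{\g{p}}$ is conjugate, by an element of $K$ fixing $\zeta'$, to a vector $\sum_{i\notin I}x_iA_i$, and for such a vector
\[
\Ad(\Exp tX)\zeta'=\zeta_0+\frac12\sum_{i\notin I}\bigl(e^{2tx_i}E_i+e^{-2tx_i}\theta E_i\bigr).
\]
By~\eqref{eq:positive}, $f_p$ is strictly convex along every geodesic and tends to infinity at both ends. So it has exactly one critical point, which depends equivariantly on $p$. This point is the base point of $R/C$ precisely when $p(J\g{r}_{\g{p}})=0$. Hence $\mathcal{L}_R\cong R\times_C\mathcal{L}_C$, where $\mathcal{L}_C$ is the set of those $p\in\mathcal{L}_R$ that vanish on $J\g{r}_{\g{p}}$.

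Since $R$ has compact center, $\chi(\g{r}_{\g{p}})=0$. By~\eqref{eq:pF}, the equations of $\mathcal{L}_C$ on $\g{r}_{\g{p}}$ and $J\g{r}_{\g{p}}$ say that $w=y(z)+q(u)$ belongs to $\g{p}_F\ominus\C\g{r}_{\g{p}}$. Their solutions are thus parametrized by $(w,u)\in\N$. The map $(w,u)\mapsto(w-q(u),u)$ is a $C$-equivariant holomorphic embedding, and $q$ is quadratic, so
\begin{equation}\label{eq:Phi}
\Phi(w,u)=\Psi\bigl(w-q(u)\bigr)+\tfrac14\lvert u_{\g{p}}\rvert^2
\end{equation}
is a potential on $\N$. By Lemma~\ref{lemma:Psi}, the equations~\eqref{eq:R} on $\g{c}$ become $\mu_\Phi(w,u)=\eta$. Altogether,
\[
\mathcal{L}\cong H\times_C\mu_\Phi^{-1}(\eta).
\]

\emph{Step 3: dimensions.} By Lemma~\ref{lemma:KN}, either condition in the statement implies $\mathcal{L}\neq\emptyset$. If $X=\sum x_iA_i\neq0$, then $[JX,X]=2\sum x_i^2(E_i+\theta E_i)$. By~\eqref{eq:positive} and $K$-conjugacy, $p([JX,X])>0$ for all $p\in M$ and all non-zero $X\in\g{p}$. Since the points of $\mathcal{L}$ vanish on $[\g{r},\g{r}]$, we get $\g{r}_{\g{p}}\cap J\g{r}_{\g{p}}=0$. Now
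\[
\dim_\C M=\dim V+\dim_\C U+\dim_\C F,\qquad
\dim H/C=\dim V+\dim U_0+\dim\g{r}_{\g{p}},
\]
so $\dim_\C M-\dim H/C=\dim_\C\N$. Thus the Lagrangian $H$-orbits in $\mathcal{L}$ correspond to the $C$-orbits of dimension $\dim_\C\N$ in $\mu_\Phi^{-1}(\eta)$. The result follows from Lemma~\ref{lemma:KN}, as every bundle over $H/C$ is trivial.
\end{proof}

\subsection{Homogeneous affine sections of symmetric cones}\hfill

\begin{lemma}\label{lemma:section}
Let $W$ be a subspace of $V$, and let $\bar H\subset\Aut(\Omega)$ be an algebraic group that acts transitively on $\Sigma=\Omega\cap(e+W^\perp)$. Write $e=a+b$, with $a\in W^\perp$ and $b\in W$. Then:
\begin{enumerate}[\rm (a)]
\item $a$ and $b$ are idempotents, and $\ell(a)\in\bar{\g{h}}$.
\item The Peirce space $V_b=\{x\in V:bx=x\}$ is contained in $W$, and it is invariant under the transposes of the elements of $\bar H$.
\item For some $Y\in\bar{\g{h}}$, all eigenvalues of $\ad(Y)$ on the unipotent radical of $\bar{\g{h}}$ are positive.
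\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $1$-form $\beta_x=\langle x^{-1},\cdot\rangle$ and the metric $\langle P(x)^{-1}\cdot,\cdot\rangle$ on $\Omega$ are $\bar H$-invariant, where $P$ is the quadratic representation. Their derivatives at $e$ in a direction $w$ are $-\langle w,\cdot\rangle$ and $-2\langle\ell(w)\cdot,\cdot\rangle$. Let $Z$ be the invariant vector field on $\Sigma$ dual to $\beta\vert_\Sigma$, so that $Z_e=a$. Differentiating its defining equation at $e$ gives
\[
D_wZ=2\operatorname{pr}(wa)-w,\qquad w\in W^\perp,
\]
where $\operatorname{pr}$ is the orthogonal projection onto $W^\perp$. The function $\beta(Z)$ is constant, and hence
\[
0=-\langle w,a\rangle+\langle a,D_wZ\rangle=2\langle w,a^2-a\rangle.
\]
So $\operatorname{pr}(a^2)=a$ and $D_aZ=a$.

Choose $X\in\bar{\g{h}}$ with $Xe=a$. Then $\gamma(t)=\exp(tX)e$ is an integral curve of $Z$, so $Xa=\gamma''(0)=a$. Thus $\gamma(t)=b+\exp(t)a$, and this curve stays in $\Omega$ for all $t\in\R$. Hence $a$ and $b=e-a$ are orthogonal elements of $\overline{\Omega}$, which forces them to be idempotents. Now $X-\ell(a)$ annihilates $e$, so it is a skew-symmetric derivation. It also annihilates $a$, so it commutes with $\ell(a)$. Therefore $\ell(a)$ is the hyperbolic part of $X$, and lies in $\bar{\g{h}}$.

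(b) The cone $W\cap\overline{\Omega}$ contains $b$ and is orthogonal to $a$. So the smallest face of $\overline{\Omega}$ containing it is $V_b\cap\overline{\Omega}$. Since the transposes preserve $W$ and $\Omega$, they preserve $V_b$. Then $\bar H$ acts on $V/V_b^\perp\cong V_b$, and the image of $\Sigma$ is a convex orbit. This orbit is bounded, because it lies in $\{x\in V_b\cap\overline{\Omega}:\langle x,b\rangle=\langle b,b\rangle\}$. Its barycenter is a fixed point belonging to it, so it is a single point. This means that $V_b\subset W$.

(c) A maximal split solvable subgroup of $\bar H$ contains the unipotent radical and acts simply transitively on $\Sigma$, a convex domain without lines. By Vinberg's normal decomposition~\cite[Chapters~I and~II]{Vinberg}, the nilpotent elements of its Lie algebra form a sum of weight spaces of a split torus. The weights have the form $\frac12\delta_i$ or $\frac12(\delta_i-\delta_j)$ with $i<j$, for linearly independent forms $\delta_i$. All of them are positive on a suitable~$Y$.
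\end{proof}

\subsection{Reduction to standard subgroups}\hfill

\begin{proposition}\label{prop:standard}
Let $L$ be a Lagrangian orbit of an algebraic subgroup $H$ of $G$. Then, after applying an element of $G$ to $L$ and conjugating $H$ accordingly, $H$ is standard and $L\subset L(H,\chi)$ for some character $\chi$.
\end{proposition}

The rest of this section is devoted to the proof. Let $\hat\chi$ be the common restriction to $\g{h}$ of the points of $L$. Choose $I$ maximal such that a conjugate of $H$ lies in $Q_I$, and assume that $H\subset Q_I$ and $o\in L$. If $\rho(\g{h})$ were contained in a proper parabolic subalgebra of $\g{g}_F$, a conjugate of $\g{h}$ would lie in $\g{q}_{I'}$ for some $I'\supsetneq I$. So, by the theorem of Borel and Tits~\cite{BT}, $\rho(\g{h})$ has trivial unipotent radical, and its center has no non-zero hyperbolic element. In other words,
\begin{equation}\label{eq:reductive}
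\rho(\g{h})\text{ is reductive with compact center.}
\end{equation}
Put $W=\g{h}\cap V$, and let $\bar H$ be the image of $H$ in $\Aut(\Omega)$.

\begin{lemma}\label{lemma:W}
We have $W=\{v\in V:\omega(\g{h},v)=0\}$, and $\bar H$ is transitive on $\Sigma=\Omega\cap(e+W^\perp)$.
\end{lemma}

\begin{proof}
Let $W'$ be the set on the right-hand side. Since $L$ is Lagrangian, $v\in V$ belongs to $W'$ if and only if $v+T\in\g{h}$ for some $T\in\g{k}$. Such a $T$ lies in $\g{k}\cap\g{q}_I=\g{k}\cap\g{l}$, and it preserves $W'$ by the Jacobi identity. Consider the algebraic group with Lie algebra $\g{h}\cap((\g{k}\cap\g{l})\oplus V)$. It acts on $W'$ by Euclidean motions with an open orbit, and hence transitively. But it is the semi-direct product of a compact group and $\Exp(W)$. So a compact group is transitive on $W'/W$, and $W'=W$.

The group $H$ preserves $W$ and $\hat\chi\vert_W$, and thus it preserves $\Sigma$. By~\eqref{eq:pairing}, $\bar H\cdot e$ is open in $\Sigma$. As the action is isometric, it is transitive.
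\end{proof}

Let $a$ and $b$ be the idempotents of Lemma~\ref{lemma:section}. After conjugating by an element of $K\cap Q_I$, we have $a=E_{I_1}$ and $b=E_{I_2}$ for a partition $I=I_1\cup I_2$. Put $A=A_{I_1}$. By Lemma~\ref{lemma:section}(b), $V_b=\g{g}_{0,2}$ is an ideal of $\g{h}$. Its normalizer in $\g{g}$ is $\g{q}_{I_2}$, so
\begin{equation}\label{eq:twoparabolics}
\g{g}_{0,2}\subset\g{h}\subset\g{q}_I\cap\g{q}_{I_2}.
\end{equation}
The remaining conjugations use elements of $Q_I$ that act trivially on $V$. They may move $L$ away from $o$, but they do not affect $\Sigma$, $W$, Lemma~\ref{lemma:W} or~\eqref{eq:twoparabolics}. Let $\g{h}_e$ be the stabilizer of $e\in\Omega$ in $\g{h}$.

\begin{lemma}\label{lemma:A}
After conjugation, $A\in\g{h}$ and $\g{h}_e=\g{r}\oplus(\g{h}\cap(U\oplus V))$, where $\g{r}\subset\g{g}_{0,0}$ is a $\theta$-invariant subalgebra with compact center.
\end{lemma}

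\begin{proof}
The image of $\g{h}_e$ in $\bar{\g{h}}$ consists of derivations annihilating $a$. So its sum with $\R\ell(a)$ is an algebraic subalgebra, and we let $\g{h}'$ be its preimage in $\g{h}$. A Levi factor of $\g{h}'$ has the form $\R X\oplus\g{r}$, where $\g{r}$ is a Levi factor of $\g{h}_e$, and $X$ is hyperbolic, centralizes $\g{r}$, and acts on $\Omega$ as $-2\ell(a)$. Conjugating by $\Exp(U\oplus V)$, we may assume $\R X\oplus\g{r}\subset\g{l}$.

Let $\g{i}$ be the kernel of $\g{h}\to\bar{\g{h}}$. By~\eqref{eq:reductive}, the ideal $\rho(\g{i})$ of $\rho(\g{h})$ is reductive with compact center. The unipotent radical of $\g{h}_e$ lies in $\g{i}$, because $\g{h}_e$ acts on $V$ by skew-symmetric maps. Hence it is annihilated by $\rho$, and so it equals $\g{h}\cap(U\oplus V)$. Likewise, a hyperbolic central element of $\g{r}$ lies in $\g{i}$ and is annihilated by $\rho$, so it is zero. Thus $\g{r}$ has compact center.

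A maximal compact subgroup of $H$ fixes a point of the convex set $\Sigma$, and so one of its conjugates fixes $e$. Therefore $\rho(\g{r})=\rho(\g{h}_e)$ contains a maximal compact subalgebra of $\rho(\g{h})$. By~\eqref{eq:reductive}, no non-zero hyperbolic element of $\rho(\g{h})$ centralizes this subalgebra, whence $\rho(X)=0$. Then $X\in\g{g}_\Omega$, and $X=A$ because both act in the same way on $\Omega$. In particular, $\g{r}\subset\g{g}_{0,0}$.

Finally, $\g{r}\subset\g{g}_F+(\g{k}\cap\g{l})$. A conjugation by the connected group with Lie algebra $\g{g}_F$, which fixes $A$, makes $\rho(\g{r})$ invariant under $\theta$. Then $\g{r}$ is $\theta$-invariant too.
\end{proof}

Hence $\g{h}$ is graded by $\ad(A)$. Let $U_2=\g{g}_{-1,1}\oplus\g{g}_{0,1}\oplus\g{g}_{1,1}$, and write $\g{v}=\g{h}\cap U_2=\g{v}_{-1}\oplus\g{v}_0\oplus\g{v}_1$. Since $\hat\chi=\lambda$ on $\g{g}_{0,2}$, the subspace $\g{v}$ is isotropic. By~\eqref{eq:twoparabolics}, the $(-1)$-eigenspace of $\ad(A)$ in $\g{h}$ is $\g{v}_{-1}$, and the other eigenspaces are $\omega$-orthogonal to $\g{g}_{1,1}$. So Lemma~\ref{lemma:W} shows that $\g{v}_1$ is the annihilator of $\g{v}_{-1}$ in $\g{g}_{1,1}$. This is condition~(ii).

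\begin{lemma}\label{lemma:split}
After a further conjugation that fixes $A$ and $\g{r}$, the algebra $\g{h}$ is graded by $\ad(A_{I_2})$, and $\hat\chi(\g{v})=0$.
\end{lemma}

\begin{proof}
The group $H$ acts on the affine space of linear forms on $U_2\oplus\g{g}_{0,2}$ that agree with $\lambda$ on $\g{g}_{0,2}$. We identify this space with $U_2$ by means of $u\mapsto\omega(\cdot,u)\vert_{U_2}$. An element $X^0+X^1+X^2\in\g{h}$, decomposed under $\ad(A_{I_2})$, acts by $u\mapsto[X^0,u]+X^1$. The forms that agree with $\hat\chi$ on $\g{v}$ constitute an invariant affine subspace $\mathcal{A}$. It is parallel to the symplectic complement $\g{v}^\omega$ of $\g{v}$. We claim that $H$ has a fixed point in $\mathcal{A}/\g{v}$.

By (ii), $\g{v}^\omega/\g{v}$ is a subquotient of $\g{g}_{0,1}$, and $\g{h}$ acts on it through its $\g{g}_{0,0}$-components. These components fix $b$. For elements of $\ker\rho$, they therefore lie in $[\g{g}_{2,0},\g{g}_{-2,0}]+(\g{k}\cap\g{g}_{0,0})$, and the first summand centralizes $\g{g}_{0,1}$. Together with~\eqref{eq:reductive}, this shows that $H$ acts on $\g{v}^\omega/\g{v}$ through a reductive group with compact center. In particular, $\g{h}$ acts with trace zero on every invariant subspace.

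It also follows that the unipotent radical $\g{h}_u$ of $\g{h}$ acts on $\mathcal{A}/\g{v}$ by translations. This gives an equivariant linear map $\tau\colon\g{h}_u\to\g{v}^\omega/\g{v}$. It vanishes on $\g{v}\oplus\g{g}_{0,2}$ and on the eigenspaces of $\ad(A)$ with non-zero eigenvalue, and hence on $\g{h}\cap(U\oplus V)$. By~\eqref{eq:reductive}, this last space is the kernel of $\g{h}_u\to\bar{\g{h}}$. So the image of $\tau$ is a quotient module of the unipotent radical of $\bar{\g{h}}$. If it were non-zero, a lift of the element $Y$ of Lemma~\ref{lemma:section}(c) would have positive trace on it. Thus $\tau=0$. Then $H$ acts on $\mathcal{A}/\g{v}$ through a Levi factor, and the claim follows by complete reducibility.

Let $u_0+\g{v}\subset\mathcal{A}$ be an invariant affine subspace. By complete reducibility again, we may take $u_0$ to be annihilated by $\R A\oplus\g{r}$, so that $u_0\in\g{g}_{0,1}$. After conjugation by $\Exp(-u_0)$, the subspace $\g{v}$ is itself invariant and contained in $\mathcal{A}$. This means that $X^1\in\g{v}$ for every element of $\g{h}$, and that $\hat\chi(\g{v})=0$. As $\g{g}_{0,2}\subset\g{h}$, the lemma follows.
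\end{proof}

Now $\g{h}$ is the sum of its intersections with the spaces $\g{g}_{j,k}$. By~\eqref{eq:twoparabolics}, it has the form $\g{h}_0\oplus\g{n}$ required of a standard subgroup. The character $\hat\chi$ vanishes on $\g{u}\oplus\g{w}\subset[A,\g{h}]$ and on $\g{v}$, and it agrees with $\lambda$ on $W$. Hence $\hat\chi\vert_{\g{n}}=\lambda\vert_{\g{n}}$ and $\g{w}\perp a$. Lemma~\ref{lemma:W} and~\eqref{eq:pairing} give $\g{h}_0\cdot b=0$ and $\g{h}_0\cdot a=\g{g}_{2,0}\ominus\g{w}$. So $H_0$ has an open orbit in $\Omega_1\cap\g{w}^\perp$, which yields~(i). Condition~(iii) is contained in Lemma~\ref{lemma:A}. Therefore $H$ is standard and $L\subset L(H,\hat\chi\vert_{\g{h}_0})$. This proves Proposition~\ref{prop:standard}, and with it the Main Theorem.

\section{Consequences}\label{sec:consequences}

\subsection{Orbits of solvable groups}\hfill

\begin{proof}[Proof of Corollary~\ref{cor:solvable}]
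If $H$ is as in (c), then $C$ is trivial and $\N=0$. So the hypothesis of the Main Theorem holds for every $\chi$. Moreover, $H$ is split solvable, and hence conjugate to a subgroup of the Iwasawa group. Thus (c) implies (b), and clearly (b) implies (a).

Assume (a), and take an algebraic group transitive on $L$. Its isotropy groups on $L$ are maximal compact, because $L$ is contractible. So a maximal split solvable subgroup $H$, which is algebraic, is transitive on $L$. By Proposition~\ref{prop:standard} we may assume that $H$ is standard. Then $R$ is split solvable and reductive with compact center, so it is trivial. Proposition~\ref{prop:orbits} now forces $\N=0$, which gives~(c).
\end{proof}

\subsection{Minimal orbits}\hfill

\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
We may take $\mathcal{B}$ to be the Killing form, so that $\lambda(T)=-\tr_{\g{p}}(J\ad T)$ for $T\in\g{k}$. The second fundamental form of an orbit $H\cdot o$ is $\mathrm{II}(X_{\g{p}},Y_{\g{p}})=[X_{\g{k}},Y_{\g{p}}]^\perp$, for $X,Y\in\g{h}$ (see~\cite{CD}). If the orbit is Lagrangian, then $\langle\mathrm{II}(\cdot,\cdot),J\cdot\rangle$ is symmetric. Its mean curvature vector $\mathcal{H}$ therefore satisfies
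\[
\langle\mathcal{H},JX_{\g{p}}\rangle=\sum_j\langle[X_{\g{k}},e_j],Je_j\rangle=\tfrac12\lambda(X),
\]
where $\{e_j\}$ is an orthonormal basis of the tangent space. So, as in the compact case~\cite{BG}, a Lagrangian orbit is minimal if and only if its points vanish on $\g{h}$. For $L(H,\chi)$ this means that $I_2=\emptyset$ and $\chi=0$.

Assume this holds, and suppose $\N\neq0$. By Lemma~\ref{lemma:KN}, $L_0$ is a fiber of $\mu_0$, so it is invariant under unit scalars. Take $v\in L_0$ and $T\in\g{c}$ with $Tv=Jv$. Then $T-J$ preserves the real form $T_vL_0$ of $\N$, and so $\tr_\N(J(T-J))=0$. As a $C$-module, $\g{p}$ is the sum of $\N$ and the complexification of $V\oplus U_0\oplus\g{r}_{\g{p}}$. Hence $\lambda(T)=-\tr_\N(JT)=\dim_\R\N$, and
\[
\chi(T)=\lambda(T)+\mu_0(v)(T)=\dim_\R\N+\tfrac12\lvert v\rvert^2>0,
\]
a contradiction. Thus a minimal homogeneous Lagrangian submanifold is contractible, and we may take $H$ as in Corollary~\ref{cor:solvable}(c). Then $\g{h}_0\subset\g{g}_\Omega$, where $\lambda$ vanishes, and so $L(H,0)=H\cdot o$. This proves the first assertion.

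Let $M$ be irreducible. In rank one these orbits are totally geodesic real hyperbolic spaces. If $M=V+i\Omega$ is of tube type, they are the submanifolds
\[
\{x+iy: x\in\g{w},\ y\in\Omega,\ y^{-1}\perp\g{w}\}.
\]
For the quadric, $V$ is a spin factor. The orthogonal reflection $\sigma$ in $\g{w}^\perp\ni e$ is then a Jordan automorphism, and the orbit is the fixed point set of the isometry $x+iy\mapsto-\sigma x+i\sigma y$.

In the remaining cases, either $r\geq3$, or $r=2$ and $U\neq0$. Take $\g{h}=\R A\oplus\g{u}\oplus(V\ominus\R e)$, where $A=\sum_{i=1}^rA_i$ and $\g{u}$ is any Lagrangian subspace of $U$. Let $v=E_1-E_2\in\g{h}$. If $r\geq3$, then $[v_{\g{k}},v_{\g{p}}]=\frac12(A_1+A_2)$ is not tangent to the orbit. If $U\neq0$, then $\ad(v_{\g{k}})$ induces a non-zero skew-symmetric endomorphism of $U_{\g{p}}$. Only scalars preserve all Lagrangian subspaces, so it fails to preserve $\g{u}_{\g{p}}$ for some choice of $\g{u}$. In both cases $\mathrm{II}\neq0$.

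Finally, every homogeneous convex cone is isomorphic to a linear section, through the identity, of a cone of real positive definite matrices, in such a way that a triangular group containing the dilations acts simply transitively on the section~\cite{Rothaus,Ishi}. So it gives a minimal homogeneous Lagrangian submanifold $L=H\cdot o$ of a Siegel upper half-space. The group $H$ is maximal split solvable in the stabilizer of $L$, so $L$ determines it up to conjugacy. The cone is determined by $H$ and $A$, and $\g{h}$ has only countably many conjugacy classes of hyperbolic elements with integer eigenvalues on $\g{g}$. Thus each congruence class arises from at most countably many cones. Since there are uncountably many non-isomorphic homogeneous cones~\cite{Vinberg}, the last assertion follows.
\end{proof}

\subsection{The reductive factor}\hfill

The existence of $L_0$ is a strong restriction on $R$. The hypothesis of the next result holds, for instance, if $\g{r}$ has no non-compact simple ideal of Hermitian type, because then $\lambda$ vanishes on $[\g{r},\g{r}]$.

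\begin{proposition}\label{prop:realform}
In the situation of the Main Theorem, assume that $R\cdot o$ is isotropic. Then it is a totally geodesic Lagrangian submanifold of a complex totally geodesic submanifold of $F$.
\end{proposition}

\begin{proof}
Let $X\in\g{r}_{\g{p}}$, and choose the polydisc of $F$ so that $X=\sum x_iA_i$. All points $\Exp(tX)\cdot o$ agree with $\lambda$ on $\g{r}$. Expanding~\eqref{eq:polar} in powers of $t$, we see that $Y=\sum x_i^3A_i$ is orthogonal to $J\g{r}_{\g{p}}$, and that $\mu_0(Y)=2\sum x_i^6\langle\zeta_i,\cdot\rangle$ vanishes on $\g{c}$. Write $Y=Y'+Y''$, with $Y'\in\g{r}_{\g{p}}$ and $Y''\in\N$. Since $\g{r}_{\g{p}}$ is isotropic and $C$-invariant, $\mu_0(Y')$ vanishes on $\g{c}$, and hence so does $\mu_0(Y'')$. By the Kempf--Ness theorem, $C^\C\cdot Y''$ is closed. But $C^\C$ has an open orbit in $\N$, so it has no non-constant invariant polynomials, and its only closed orbit is $\{0\}$. Thus $Y\in\g{r}_{\g{p}}$.

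The Jordan triple product of $\g{p}$ is symmetric in its outer arguments, its skew-symmetric part in the first two is a multiple of the Lie triple product, and $\{X,X,X\}$ is a multiple of $Y$. On $\g{r}_{\g{p}}$ it is therefore totally symmetric modulo $\g{r}_{\g{p}}$, and zero modulo $\g{r}_{\g{p}}$ on the diagonal. So $\g{r}_{\g{p}}$ is closed under this product, and $\C\g{r}_{\g{p}}$ is a complex Lie triple system.
\end{proof}

\end{document}
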